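\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx}

\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\M}{\mathcal{M}^{+}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Inequalities of $(1,q)$-type without equilibrium measures]
{Weighted norm inequalities of $(1,q)$-type without equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quinn and Verbitsky showed that, for $0<q<1$ and a quasi-symmetric kernel $G$ obeying the weak maximum principle, the inequality
$$\Vert \G\nu\Vert_{L^q(\Omega,\sigma)}\le \varkappa\,\Vert\nu\Vert$$
holds for all positive measures $\nu$ exactly when $u=\G(u^q\sigma)$ has a positive supersolution in $L^q(\Omega,\sigma)$. For non-degenerate $G$, this is also equivalent to the existence of a positive solution. We give a short proof from basic measure theory, in which Chebyshev's inequality replaces the theory of capacities and equilibrium measures. The proof needs no symmetry, provided the maximum principle is imposed on the adjoint kernel. We also treat the weak-type inequality and fractional maximal operators.
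\end{abstract}

\maketitle

\section{Introduction}

This note concerns the $(1,q)$-inequality
\begin{equation}\label{strong}
\Vert\G\nu\Vert_{L^q(\Omega,\sigma)}\le\varkappa\,\Vert\nu\Vert,\qquad 0<q<1,
\end{equation}
where $\nu$ ranges over positive measures, $\Vert\nu\Vert=\nu(\Omega)$, and $\G\nu$ is the potential of $\nu$ with respect to a nonnegative kernel $G$. When $G$ is a Green function, \eqref{strong} governs the solvability in $L^q(\Omega,\sigma)$ of the Dirichlet problem for $-\Delta u=\sigma u^q$. The general statement is a theorem of Quinn and Verbitsky, announced in \cite[Theorem 2.3]{QV1} and proved in \cite[Theorem 1.1]{QV2}. It is Theorem~\ref{strong-thm} below.

The difficult step is to derive \eqref{strong} from a supersolution. It rests on a weak-type $(1,1)$ bound for the quotient $\G\nu/\G\omega$ \cite[Lemma 5.10]{QV2}. The shortest proof of this bound known to us is the one in \cite[Sec.~3]{V1}; see also the survey \cite[Sec.~2.1]{V2}. There one symmetrizes the kernel and invokes Fuglede's theorem \cite{F} to obtain an equilibrium measure on a compact part of a level set. Its potential is at least $1$ outside a set of capacity zero, and one must then show that $\omega$ does not charge this set. Kernels that vanish somewhere on the diagonal need further care, since capacities may then be infinite.

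We replace the equilibrium measure by an explicit one, namely $d\omega/\G\omega$ restricted to the level set. By Tonelli's theorem and Chebyshev's inequality, its adjoint potential is at most $2$ on half of the level set. We discard the other half and apply the maximum principle. This removes all of the steps just listed. The only cost is in the weak-type constant, which for symmetric kernels is four times that of \cite{V1}. The other implications follow by monotone iteration, and we prove them in full. No result from the works cited is used in the proofs.

Several ingredients come from earlier work. The identity \eqref{average} appears in \cite[Sec.~3]{V1}, where it is combined with H\"older's inequality to estimate energies. Restricting a measure to a sublevel set of its own potential is a classical device, used with the weak maximum principle in \cite{QV1} and \cite{GV}. The construction of a supersolution is Gagliardo's \cite{G}, as applied in \cite{QV2}. The idea of bounding supersolutions from below by a localized $(1,q)$-inequality comes from \cite{CV} and \cite{QV2}. Our contribution is the proof of Lemma~\ref{key}, together with the resulting extension to non-symmetric kernels.

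The proof of Theorem~\ref{strong-thm} is contained in Section~\ref{sec-strong}. The remaining sections are supplements. Section~\ref{sec-weak} removes equilibrium measures from the weak-type theorem of \cite{QV1}, and Section~\ref{sec-max} shows that the criterion of \cite{QV1} for fractional maximal operators follows from the non-symmetric case.

\section{Integral Operators}

\subsection{The Strong-Type $(1,q)$-Inequality}\label{sec-strong}

Let $\Omega$ be a locally compact Hausdorff space with a countable base, for example a domain in $\R^n$. We write $\M(\Omega)$ for the locally finite positive Borel measures on $\Omega$. Such measures are sigma-finite and inner regular with respect to compact sets. The support of $\mu$ is $S(\mu)$, and $\mu_E$ is the restriction of $\mu$ to $E$. All functions are Borel measurable, and $0\cdot\infty=0$.

Given a kernel $G\colon\Omega\times\Omega\to[0,+\infty]$, put
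$$
\G\nu(x)=\int_\Omega G(x,y)\,d\nu(y),\qquad \G^*\mu(y)=\int_\Omega G(x,y)\,d\mu(x).
$$
By Tonelli's theorem, $\int\G\nu\,d\mu=\int\G^*\mu\,d\nu$ for sigma-finite $\mu$ and $\nu$.

The kernel is \textit{quasi-symmetric} if $G(x,y)\le a\,G(y,x)$ for some constant $a$ and all $x,y$. It obeys the \textit{weak maximum principle} if there is $h\ge1$ such that, for $\mu\in\M(\Omega)$ and $M>0$, the bound $\G\mu\le M$ on $S(\mu)$ forces $\G\mu\le hM$ on $\Omega$. These two properties give, with $b=a^2h$,
\begin{equation}\label{adj}
\G^*\mu\le M\ \text{ on }S(\mu)\quad\Longrightarrow\quad \G^*\mu\le bM\ \text{ on }\Omega
\end{equation}
for every finite measure $\mu$ with compact support.

The kernel is \textit{non-degenerate} with respect to $\sigma\in\M(\Omega)$ if the points $y$ for which $G(\cdot,y)=0$ $\sigma$-a.e.\ form a $\sigma$-null set. This says that $\G^*\sigma>0$ $\sigma$-a.e. For quasi-symmetric $G$ it is therefore equivalent to
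\begin{equation}\label{nondeg}
\G\sigma>0\quad\sigma\text{-a.e.}
\end{equation}

A \textit{positive supersolution} is a function $u\colon\Omega\to[0,+\infty]$ with
$$
u\ge\G(u^q\sigma)\ \text{ in }\Omega,\qquad 0<u<+\infty\quad\sigma\text{-a.e.}
$$
It is a \textit{positive solution} if $u=\G(u^q\sigma)$ at every point of $\Omega$.

\begin{theorem}[Quinn--Verbitsky]\label{strong-thm}
Let $0<q<1$ and $\sigma\in\M(\Omega)$, and let $G$ be a lower semicontinuous, quasi-symmetric kernel obeying the weak maximum principle. Consider the statements:
\begin{enumerate}
\item Inequality \eqref{strong} holds for some $\varkappa>0$ and all $\nu\in\M(\Omega)$.
\item There is a positive supersolution in $L^q(\Omega,\sigma)$.
\item There is a positive solution in $L^q(\Omega,\sigma)$.
\end{enumerate}
Then {\rm(1)} and {\rm(2)} are equivalent. If $G$ is non-degenerate with respect to $\sigma$, all three are equivalent.
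\end{theorem}

\begin{remark}\label{general}
The proof uses only \eqref{adj} and, for {\rm(3)}, condition \eqref{nondeg}. Under these hypotheses the theorem holds for every nonnegative Borel kernel, without symmetry or semicontinuity.
\end{remark}

\begin{lemma}\label{key}
Assume \eqref{adj}. Let $\omega$ be a finite measure, and let $u$ satisfy $0<u<+\infty$ and $\G\omega\le u$ $\omega$-a.e. Then, for all $\nu\in\M(\Omega)$ and $t>0$,
$$
\omega\big(\{\G\nu>t\,u\}\big)\le\frac{4b\,\Vert\nu\Vert}{t}.
$$
\end{lemma}

\begin{proof}
Set $E=\{\G\nu>t\,u\}$ and $d\mu=u^{-1}\,d\omega_E$. The measure $\mu$ is sigma-finite, and
\begin{equation}\label{average}
\int_\Omega\G^*\mu\,d\omega=\int_\Omega\G\omega\,d\mu=\int_E\frac{\G\omega}{u}\,d\omega\le\omega(E).
\end{equation}
By Chebyshev's inequality, the set $F=E\cap\{\G^*\mu\le2\}$ has $\omega(F)\ge\frac12\,\omega(E)$.

Let $K\subset F$ be a compact set on which $u$ is bounded away from zero. Then $\mu_K$ is finite and supported in $K$, and $\G^*\mu_K\le\G^*\mu\le2$ on $K$. By \eqref{adj}, $\G^*\mu_K\le2b$ on $\Omega$. Since $K\subset E$,
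$$
t\,\omega(K)\le\int_K\frac{\G\nu}{u}\,d\omega=\int_\Omega\G\nu\,d\mu_K=\int_\Omega\G^*\mu_K\,d\nu\le2b\,\Vert\nu\Vert.
$$
By inner regularity, the supremum of $\omega(K)$ over these sets $K$ is $\omega(F)$. Hence $t\,\omega(E)\le2t\,\omega(F)\le4b\,\Vert\nu\Vert$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong-thm}]
(2) $\Rightarrow$ (1) Let $u\in L^q(\Omega,\sigma)$ be a positive supersolution. Lemma~\ref{key} applies to the finite measure $\omega=u^q\sigma$. We integrate the resulting bound as in Kolmogorov's inequality. For every Borel set $Z$ and every finite $\nu$,
$$
\int_Z(\G\nu)^q\,d\sigma=\int_Z\Big(\frac{\G\nu}{u}\Big)^q d\omega
\le\int_0^\infty q\,t^{q-1}\min\Big(\omega(Z),\frac{4b\,\Vert\nu\Vert}{t}\Big)\,dt.
$$
Evaluating the last integral gives
\begin{equation}\label{local}
\int_Z(\G\nu)^q\,d\sigma\le\frac{(4b\,\Vert\nu\Vert)^q}{1-q}\,\Big(\int_Zu^q\,d\sigma\Big)^{1-q}.
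\end{equation}
The case $Z=\Omega$ is (1).

(1) $\Rightarrow$ (2) Choose $f>0$ with $\int f\,d\sigma\le1$. Since $q<1$, there is $R>0$ with $1+\varkappa^qR^q\le R$. Define
\begin{equation}\label{iter}
\phi_0=0,\qquad\phi_{j+1}=f+\big[\G(\phi_j\sigma)\big]^q,\quad j=0,1,\ldots.
\end{equation}
By induction the sequence increases, and \eqref{strong} gives $\int\phi_j\,d\sigma\le R$ for all $j$. By monotone convergence, its limit $\phi$ lies in $L^1(\Omega,\sigma)$ and satisfies $\phi=f+[\G(\phi\sigma)]^q$ everywhere. Thus $u=\phi^{1/q}$ is a positive supersolution in $L^q(\Omega,\sigma)$.

(2) $\Rightarrow$ (3) Assume \eqref{nondeg}. Starting from a positive supersolution $u_0\in L^q(\Omega,\sigma)$, put $u_{j+1}=\G(u_j^q\sigma)$. By induction $u_{j+1}\le u_j$. If $u_j>0$ $\sigma$-a.e., then $u_{j+1}>0$ wherever $\G\sigma>0$, hence $\sigma$-a.e. So every $u_j$ is a positive supersolution in $L^q(\Omega,\sigma)$.

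Let $v=\lim u_j$ and $Z=\{v=0\}$. Apply \eqref{local} with $u=u_j$ and the fixed measure $\nu=u_0^q\sigma$, whose potential is $u_1$. With $C$ independent of $j$, dominated convergence gives
$$
\int_Zu_1^q\,d\sigma\le C\,\Big(\int_Zu_j^q\,d\sigma\Big)^{1-q}\longrightarrow0.
$$
As $u_1>0$ $\sigma$-a.e., it follows that $\sigma(Z)=0$.

If $u_0(x)<+\infty$, then $G(x,\cdot)\,u_0^q$ is $\sigma$-integrable, so $v(x)=\G(v^q\sigma)(x)$ by dominated convergence. The function $u=\G(v^q\sigma)$ therefore equals $v$ $\sigma$-a.e. Consequently $u=\G(u^q\sigma)$ everywhere, $0<u\le u_0<+\infty$ $\sigma$-a.e., and $u\in L^q(\Omega,\sigma)$.

(3) $\Rightarrow$ (2) Every solution is a supersolution.
\end{proof}

\begin{remark}
In the proof of {\rm(2) $\Rightarrow$ (1)}, the inequality $u\ge\G(u^q\sigma)$ is needed only $\sigma$-a.e. So the theorem also holds with the almost-everywhere definitions of \cite{QV2}.
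\end{remark}

\subsection{The Weak-Type $(1,q)$-Inequality}\label{sec-weak}

The next theorem is \cite[Theorem 2.10]{QV1}. As in \cite[Sec.~4]{QV2}, the capacity of a compact set $K$ is $\capa(K)=\sup\mu(K)$, taken over the \textit{admissible} measures: those $\mu\in\M(\Omega)$ with $S(\mu)\subset K$ and $\G^*\mu\le1$ on $S(\mu)$. We use nothing about capacity beyond this definition.

\begin{theorem}[Quinn--Verbitsky]\label{weak-thm}
Let $q$, $\sigma$ and $G$ be as in Theorem~\ref{strong-thm}, and put $s=\frac{q}{1-q}$. The following are equivalent:
\begin{enumerate}
\item $\Vert\G\nu\Vert_{L^{q,\infty}(\sigma)}\le\varkappa_w\Vert\nu\Vert$ for some $\varkappa_w>0$ and all $\nu\in\M(\Omega)$.
\item $\sigma(K)\le c\,\capa(K)^q$ for some $c>0$ and all compact $K\subset\Omega$.
\item $\G\sigma\in L^{s,\infty}(\sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (3) We start with the splitting used in \cite{QV1}. Let $\tau=\sigma_L$ with $L$ compact, and let $E_t=\{\G\tau>t\}$. This set is open by lower semicontinuity, so the weak maximum principle gives $\G\tau_{\Omega\setminus E_t}\le ht$ on $\Omega$. Hence $\G\tau_{E_t}>t$ on $E_{(h+1)t}$, and (1) yields
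$$
\tau(E_{(h+1)t})\le\varkappa_w^q\,t^{-q}\,\tau(E_t)^q.
$$
For $T>0$, the quantity $A=\sup_{0<t\le T}t^s\tau(E_t)$ is finite. Multiply the last inequality by $(h+1)^st^s$ and take the supremum over $t\le T/(h+1)$. Since $s-q=sq$, we get $A\le(h+1)^s\varkappa_w^qA^q$. This bounds $A$ independently of $T$ and $L$. Letting $T\to\infty$ and $L\uparrow\Omega$ proves (3).

(3) $\Rightarrow$ (2) By quasi-symmetry, $\sigma(\{\G^*\sigma>t\})\le Bt^{-s}$ for some $B>0$ and all $t>0$. Given a compact set $K$ with $\sigma(K)>0$, choose $t$ so that $Bt^{-s}=\frac12\sigma(K)$. The compact set $F=K\cap\{\G^*\sigma\le t\}$ has $\sigma(F)\ge\frac12\sigma(K)$, and $t^{-1}\sigma_F$ is admissible for $K$. Therefore
$$
\capa(K)\ge\frac{\sigma(K)}{2t}=B^{-1/s}\Big(\frac{\sigma(K)}{2}\Big)^{1/q}.
$$

(2) $\Rightarrow$ (1) Let $K\subset\{\G\nu>t\}$ be compact, and let $\mu$ be admissible for $K$. By \eqref{adj},
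$$
t\,\mu(K)\le\int_\Omega\G\nu\,d\mu=\int_\Omega\G^*\mu\,d\nu\le b\,\Vert\nu\Vert.
$$
Thus $\sigma(K)\le c\,(b\Vert\nu\Vert/t)^q$, and (1) follows by inner regularity.
\end{proof}

\section{Fractional Maximal Operators}\label{sec-max}

For $0\le\alpha<n$ and $\nu\in\M(\R^n)$, let
$$
M_\alpha\nu(x)=\sup_{r>0}\,r^{\alpha-n}\,\nu(B(x,r)),
$$
where the balls are open, so that rational radii suffice. This operator is comparable to the one defined with cubes in \cite{QV1}. The difference does not affect the statement below, since $u$ may be rescaled.

The following criterion is part of \cite[Theorem 3.1]{QV1}. The proof there is already short, and relies on the weak-type bound for the centered maximal function of a general measure. We include the criterion because it is now a consequence of \eqref{local}. The linearization below is standard, and the argument with cones is the classical proof of the weak maximum principle for radial kernels (see \cite[Theorem 2.6.2]{AH}).

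\begin{cor}
Let $0<q<1$ and $0\ne\sigma\in\M(\R^n)$. The inequality $\Vert M_\alpha\nu\Vert_{L^q(\sigma)}\le\varkappa\Vert\nu\Vert$ holds for some $\varkappa>0$ and all $\nu\in\M(\R^n)$ if and only if there is $u\ge0$ with
$$
0<\int_{\R^n}u^q\,d\sigma<+\infty,\qquad u\ge M_\alpha(u^q\sigma).
$$
\end{cor}

\begin{proof}
($\Rightarrow$) Use the iteration \eqref{iter} with $M_\alpha$ in place of $\G$. The argument is unchanged, because $M_\alpha$ is monotone and commutes with increasing limits.

($\Leftarrow$) Since $u^q\sigma\ne0$, we have $u>0$ everywhere. For a Borel function $r\colon\R^n\to(0,+\infty)$, consider the kernel
$$
G(x,y)=r(x)^{\alpha-n}\,\chi_{B(x,r(x))}(y).
$$
Then $\G(u^q\sigma)\le M_\alpha(u^q\sigma)\le u$.

To verify \eqref{adj}, let $\mu$ be a finite measure with compact support, and fix $y\in\R^n$. Cover $\R^n$ by $N=N(n)$ closed cones $\Gamma_i$ with vertex $y$, such that two rays of the same cone make an angle of at most $\pi/3$. For each cone that meets $S(\mu)$, let $x_i$ be a point of $\Gamma_i\cap S(\mu)$ nearest to $y$. If $x\in\Gamma_i\cap S(\mu)$, the law of cosines gives $|x-x_i|\le|x-y|$, so $G(x,y)\le G(x,x_i)$. Hence $\G^*\mu(y)\le\sum_i\G^*\mu(x_i)$, which proves \eqref{adj} with $b=N$.

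By Remark~\ref{general}, estimate \eqref{local} holds for $G$, with a constant independent of the function $r$. Given $\nu$ and a finite set of radii, let $r(x)$ be the smallest of them that maximizes $r^{\alpha-n}\nu(B(x,r))$. Apply \eqref{local} with $Z=\R^n$, and let the finite sets increase to the positive rationals. Then $\G\nu\uparrow M_\alpha\nu$, and monotone convergence completes the proof.
\end{proof}

\end{document}
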